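\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Fvol}{Fvol}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
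\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Transcendental Frobenius volumes]{Transcendental Frobenius volumes of strongly $F$-regular singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Frobenius volume of a strongly $F$-regular singularity is a positive characteristic counterpart of the normalized volume of a klt singularity.
Xu and Zhuang asked whether it is an algebraic number, as the normalized volume is.
We give a negative answer in every characteristic $p>0$ by constructing isolated hypersurface singularities with transcendental Frobenius volume.
They exist in every dimension $n\geq 88$, and in every dimension $n \geq 10$ if $p\geq 23$.
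\end{abstract}

\maketitle

\section{Introduction}

The normalized volume, introduced in \cite{Li18}, has become a basic invariant of klt singularities in characteristic zero.
Its study has produced a local theory of K-stability, whose main result is the stable degeneration theorem (see \cite{LLX20} and \cite{XZ25}).
By \cite{Liu18}, the normalized volume of an $n$-dimensional klt singularity $x\in (X,\Delta)$ is the infimum of $\lct(X,\Delta;\fa)^n\mult(\fa)$ over all $\m_x$-primary ideals $\fa$.

This paper concerns the corresponding invariant of strongly $F$-regular singularities, the \emph{Frobenius volume}
\[
\Fvol(x,X,\Delta):=\inf_{\fa}\ \fpt(X,\Delta;\fa)^n\mult(\fa),
\]
in which the $F$-pure threshold of \cite{TW04} takes the place of the log canonical threshold.
It is also called the $F$-volume.
We refer to \cite[Section~6.3]{LLX20} and \cite[Section~4.3]{XZ26} for this invariant and for its relation to the $F$-signature and to the normalized volume.

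In characteristic zero, the stable degeneration theorem has the following consequence.

\begin{theorem}[{\cite{XZ25}, see also \cite[Section~4.3]{XZ26}}]
The normalized volume of a klt singularity in characteristic zero, with a $\Q$-divisor as boundary, is an algebraic number.
\end{theorem}

\noindent
Xu and Zhuang asked whether $\Fvol(x,X)$ is an algebraic number as well \cite[Problem~50]{XZ26}.
For the $F$-signature, Truong recently obtained transcendental values for hypersurfaces in characteristic $2$ \cite[Theorem~F]{Tru26}.
This does not decide the problem, because the two invariants are in general related only by inequalities.

We answer the question negatively in every characteristic.
All of our examples involve the same real number
\begin{equation}\label{eq:Theta}
\Theta:=\min_{\lambda>0}\ \Bigl(1+\frac{\lambda}{4}\Bigr)^4\int_0^1\int_0^{3\beta(1-\beta)}\frac{d\theta\, d\beta}{(1+\lambda\theta)^4}.
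\end{equation}

\begin{theoremA}[Theorem~\ref{main}]\label{intro:main}
The number $\Theta$ is transcendental.
Moreover, the following hold over every algebraically closed field $k$ of characteristic $p>0$.
\begin{enumerate}
\item Suppose that $n\geq 88$, or that $n\geq 10$ and $p\geq 23$.
Then there is an $n$-dimensional strongly $F$-regular isolated hypersurface singularity $x\in X$ such that $\Fvol(x,X)\in\Q_{>0}\cdot\Theta$.
\item There is an effective $\Q$-divisor $\Delta$ on $\mathbb{A}^6_k$ such that $(\mathbb{A}^6_k,\Delta)$ is strongly $F$-regular at the origin and $\Fvol(0,\mathbb{A}^6_k,\Delta)\in\Q_{>0}\cdot\Theta$.
\end{enumerate}
\end{theoremA}

\noindent
The rational factors are computed exactly, and Example~\ref{example} gives a ten-dimensional hypersurface over $\mathbb{F}_p$.
We do not claim that the bounds on the dimension are optimal.

For the proof of Theorem~\ref{intro:main}, we give a criterion that determines the Frobenius volume from a valuation of maximal rank and the barycenter of its cone of values (see Section~\ref{section:criterion}).
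We choose the valuation first, and then write down equations for which Fedder's criterion \cite{Fed83} verifies the hypotheses.
The criterion rests on the theory of Newton--Okounkov bodies \cite{LM09}, \cite{KK12}, \cite{Cut14}, which was applied to other Frobenius invariants in \cite{HJ18}.
Its convexity step is the one known for monomial ideals \cite{dFEM04} and toric cones \cite{MSY06}.
Our valuation comes from the diagonal of $E\times E$, where $E$ is a plane cubic.
The use of the round nef cone of $E\times E$ as a source of transcendental volumes is due to \cite{KLM13} (see also \cite{BN16}), and a related construction of a valuation with irrational volume appears in \cite{Kur03}.

\section{Frobenius volume and valuations of maximal rank}\label{section:criterion}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $q_0$, $q$, $Q$ denote powers of $p$.

\subsection{Definition of Frobenius volume and Fedder's criterion}

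In this subsection, we fix notation and recall the description of $F$-pure thresholds by splitting ideals.
We refer to \cite{HW02}, \cite{TW04}, and \cite{BST12} for this material.

\begin{notation}\label{notation:pair}
Let $(R,\m)$ be the local ring of a closed point of an $n$-dimensional variety over $k$.
Let $\Delta$ be an effective $\Q$-divisor on $\operatorname{Spec}R$, where $R$ is assumed to be normal if $\Delta\neq0$.
For $Q=p^e$, we consider the splitting ideal
\[
I_Q:=\{h\in R\mid \chi(F^e_*h)\in\m \text{ for all } \chi\in\Hom_R(F^e_*R(\lceil (Q-1)\Delta\rceil),R)\}.
\]
\end{notation}

The pair $(R,\Delta)$ is strongly $F$-regular if and only if $\bigcap_QI_Q=0$.
In this case, the $F$-pure threshold of an $\m$-primary ideal $\fa$ is
\begin{equation}\label{eq:fpt}
\fpt(\fa)=\fpt(R,\Delta;\fa)=\lim_{Q\to\infty}\frac{\max\{N\mid \fa^N\nsubseteq I_Q\}}{Q}.
\end{equation}

\begin{definition}
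The \emph{Frobenius volume} of a strongly $F$-regular pair $(R,\Delta)$ is
\[
\Fvol(R,\Delta):=\inf\{\fpt(\fa)^n\mult(\fa)\mid \fa\text{ is $\m$-primary}\},
\]
where $\mult$ is the Hilbert--Samuel multiplicity.
We omit $\Delta$ when it is zero.
\end{definition}

\begin{remark}\label{remark:Fedder}
We need $I_Q$ in two cases, both given by Fedder's criterion (\cite{Fed83}, \cite{HW02}).
\begin{enumerate}
\item If $R$ is regular and $\Delta=\frac{1}{q_0}\Div(f)$ with $q_0>1$, then $I_{q_0q}=(\m^{[q_0q]}:f^q)$.
\item If $R=S/(G)$ for a regular local ring $(S,\n)$ and $\Delta=0$, then $I_Q=(\n^{[Q]}:G^{Q-1})/(G)$.
\end{enumerate}
\end{remark}

\subsection{Barycenter criterion}

In this subsection, we compute the Frobenius volume under an assumption relating the splitting ideals to a valuation.

\begin{notation}\label{notation:valuation}
We use Notation~\ref{notation:pair}.
Let $\xi\colon\R^n\to\R$ be a linear form.
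The \emph{$\xi$-order} on $\Z^n$ compares two vectors by their values under $\xi$, and lexicographically if these values agree.
Let $\nu\colon R\setminus\{0\}\to\Z^n$ be a valuation for the $\xi$-order that is trivial on $k$ and centered at $\m$.
Set $\Gamma:=\nu(R\setminus\{0\})$, and let $C\subseteq\R^n$ be the closed convex cone generated by $\Gamma$, with interior $C^\circ$.
We assume that $\Gamma$ generates the group $\Z^n$ and that $\xi>0$ on $C\setminus\{0\}$.

The \emph{mass} and the \emph{barycenter} of $(C,\xi)$ are
\[
V:=\int_C e^{-\xi(u)}du,\qquad \alpha:=\frac{1}{V}\int_C u\,e^{-\xi(u)}du\in C^\circ.
\]
Differentiating $\int_Ce^{-c\xi}=c^{-n}V$ at $c=1$ gives $\xi(\alpha)=n$.
\end{notation}

We use the following two results.
\begin{itemize}
\item[(K)] If $C'\subseteq C^\circ\cup\{0\}$ is a closed convex cone, then $\Gamma$ contains all but finitely many points of $C'\cap\Z^n$ (\cite[Theorem~1.6]{KK12}).
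\item[(M)] For a graded family $(\fa_N)_{N\geq1}$ of $\m$-primary ideals of $R$, we have
\[
\lim_{N\to\infty}\frac{\mult(\fa_N)}{N^n}=\lim_{N\to\infty}\frac{n!\,\length(R/\fa_N)}{N^n}
\]
(\cite[Theorem~3.8]{LM09}, \cite[Theorem~6.5]{Cut14}).
\end{itemize}
By (K), every linear form $\eta$ that is non-negative on $C$ satisfies
\begin{equation}\label{eq:count}
\lim_{c\to\infty}\frac{n!\,\#\{u\in\Gamma\mid\eta(u)<c\}}{c^n}=n!\,\vol(C\cap\{\eta<1\})=\int_Ce^{-\eta(u)}du,
\end{equation}
where the value $\infty$ is allowed.

\begin{theorem}\label{criterion}
We use Notation~\ref{notation:valuation}.
Suppose that there are $q_0$ and $\gamma\in\Z^n$ such that, for all sufficiently large $q$, we have $q\alpha\in\Z^n$ and the following hold for $0\neq h\in R$:
\begin{enumerate}
\item[(a)] if $\xi(\nu(h))>\xi(q\alpha-\gamma)$, then $h\in I_{q_0q}$;
\item[(b)] if $\nu(h)=q\alpha-\gamma$, then $h\notin I_{q_0q}$.
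\end{enumerate}
Then $(R,\Delta)$ is strongly $F$-regular, and $\Fvol(R,\Delta)=(n/q_0)^nV$.
\end{theorem}

\begin{proof}
Let $0\neq h\in R$.
Since $\alpha\in C^\circ$, it follows from (K) that for large $q$ there is $h'\in R$ with $\nu(hh')=q\alpha-\gamma$.
Then $h\notin I_{q_0q}$ by (b).
Thus $(R,\Delta)$ is strongly $F$-regular.

We next prove the upper bound.
The ideals $\fa_N:=\{h\mid\xi(\nu(h))\geq N\}\cup\{0\}$ form a graded family of $\m$-primary ideals.
By (a), we have $\fa_N^j\subseteq I_{q_0q}$ whenever $Nj>qn-\xi(\gamma)$.
Hence $\fpt(\fa_N)\leq n/(q_0N)$.
The residue field of $\nu$ is $k$ by Abhyankar's inequality, so that
\[
\length(R/\fa_N)=\#\{u\in\Gamma\mid\xi(u)<N\}.
\]
By (M) and \eqref{eq:count}, the sequence $\mult(\fa_N)/N^n$ converges to $V$.
Therefore, $\Fvol(R,\Delta)\leq(n/q_0)^nV$.

For the lower bound, take an $\m$-primary ideal $\fa$ and a real number $c>q_0\fpt(\fa)$.
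Put
\[
U:=\Bigl\{\frac{c}{N}\nu(h)+u\Bigm| N\geq1,\ 0\neq h\in\fa^N,\ u\in C^\circ\Bigr\}.
\]
By taking products of powers, we see that the set of vectors $\nu(h)/N$ occurring here is closed under rational convex combinations.
Since $C^\circ$ is open and convex, so is $U$.

We claim that $\alpha\notin U$.
Suppose that $\alpha=\frac{c}{N}\nu(h)+u$ as above, and set $j:=\lfloor cq/N\rfloor$.
The lattice point $q\alpha-\gamma-j\nu(h)$ stays at bounded distance from $qu$.
By (K), for large $q$ it equals $\nu(h')$ for some $h'\in R$.
Then $h^jh'\in\fa^{Nj}\setminus I_{q_0q}$ by (b).
Thus \eqref{eq:fpt} gives $q_0\fpt(\fa)\geq c$, a contradiction.

Consequently, there is a non-zero linear form $\eta$ such that $\eta\geq\eta(\alpha)$ on $U$.
It is non-negative on $C$, since $U+C\subseteq U$.
Hence $\eta(\alpha)>0$, and we may normalize $\eta(\alpha)=n$.
Then $\eta(\nu(h))\geq nN/c$ for all $0\neq h\in\fa^N$.
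Elements of $R$ whose values are distinct and lie outside $\nu(\fa^N\setminus\{0\})$ are linearly independent modulo $\fa^N$.
Therefore,
\[
\length(R/\fa^N)\geq\#\{u\in\Gamma\mid\eta(u)<nN/c\}.
\]
By \eqref{eq:count} and Jensen's inequality, we obtain
\[
\mult(\fa)\geq\Bigl(\frac nc\Bigr)^n\int_Ce^{(\xi-\eta)(u)}e^{-\xi(u)}du\geq\Bigl(\frac nc\Bigr)^nVe^{(\xi-\eta)(\alpha)}=\Bigl(\frac nc\Bigr)^nV.
\]
Letting $c$ tend to $q_0\fpt(\fa)$, we get $\fpt(\fa)^n\mult(\fa)\geq(n/q_0)^nV$.
\end{proof}

\section{The number \texorpdfstring{$\Theta$}{Theta}}

In this section, we locate the minimum in \eqref{eq:Theta} and prove that it is transcendental.
Put $\Omega:=\{(\beta,\theta)\mid 0\leq\beta\leq1,\ 0\leq\theta\leq3\beta(1-\beta)\}$ and
\[
W(\lambda):=\Bigl(1+\frac\lambda4\Bigr)^4\int_\Omega\frac{d\theta\,d\beta}{(1+\lambda\theta)^4}\qquad(\lambda\geq0).
\]

\begin{lemma}\label{lambda}
The function $W$ has exactly one critical point $\lambda_0$.
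It satisfies $0<\lambda_0<1$, $W(\lambda_0)=\Theta$, and
\begin{equation}\label{eq:critical}
\int_\Omega\frac{1-4\theta}{(1+\lambda_0\theta)^5}\,d\theta\,d\beta=0.
\end{equation}
\end{lemma}

\begin{proof}
Differentiating under the integral sign, we have
\[
\Bigl(1+\frac\lambda4\Bigr)^2W'(\lambda)=\int_\Omega(1-4\theta)\Bigl(\frac{1+\lambda/4}{1+\lambda\theta}\Bigr)^5d\theta\,d\beta.
\]
The integrand is strictly increasing in $\lambda$ for each $\theta\neq1/4$.
Thus it suffices to show that $W'(0)<0<W'(1)$.
We have $W'(0)=\frac12-\frac35<0$.
The length $L(\theta)$ of the slice of $\Omega$ at height $\theta$ is decreasing on $[0,3/4]$, so $(1-4\theta)L(\theta)\geq(1-4\theta)L(1/4)$.
Therefore,
\[
\int_\Omega\frac{1-4\theta}{(1+\theta)^5}\,d\theta\,d\beta\geq L(1/4)\int_0^{3/4}\frac{1-4\theta}{(1+\theta)^5}\,d\theta=\frac{309}{9604}L(1/4)>0,
\]
and $W'(1)>0$.
\end{proof}

\begin{proposition}\label{transcendence}
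The number $\Theta$ is transcendental.
\end{proposition}

\begin{proof}
Integration in $\theta$ gives
\[
W(\lambda)=\frac{(1+\lambda/4)^4}{3\lambda}\Bigl(1-\int_0^1\frac{d\beta}{(1+3\lambda\beta(1-\beta))^3}\Bigr).
\]
Substitute $\lambda=\frac{4\zeta^2}{3(1-\zeta^2)}$ with $0<\zeta<1$, and $\beta=\frac{1+y}{2}$.
Then $1+3\lambda\beta(1-\beta)=\frac{1-\zeta^2y^2}{1-\zeta^2}$, and
\[
\int_0^1\frac{dy}{(1-\zeta^2y^2)^3}=\frac{1}{4(1-\zeta^2)^2}+\frac{3}{8(1-\zeta^2)}+\frac{3\operatorname{artanh}\zeta}{8\zeta}.
\]
It follows that $W=W_0(\zeta)+W_1(\zeta)\operatorname{artanh}\zeta$, where
\[
W_0=\frac{(3-2\zeta^2)^4(3+8\zeta^2-3\zeta^4)}{2592\,\zeta^2(1-\zeta^2)^3},\qquad W_1=-\frac{(3-2\zeta^2)^4}{864\,\zeta^3}.
\]
Note that neither $W_1$ nor $W_1'$ vanishes on $(0,1]$.

Let $\zeta_0\in(0,1)$ correspond to $\lambda_0$.
The vanishing of $dW/d\zeta$ at $\zeta_0$ reads
\[
\operatorname{artanh}\zeta_0=W_2(\zeta_0),\qquad\text{where}\quad W_2:=-\frac{W_0'+W_1/(1-\zeta^2)}{W_1'}\in\Q(\zeta).
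\]
If $\zeta_0$ were algebraic, then $2\operatorname{artanh}\zeta_0$ would be a non-zero algebraic number whose exponential $(1+\zeta_0)/(1-\zeta_0)$ is algebraic.
This contradicts the Hermite--Lindemann theorem.
Hence $\zeta_0$ is transcendental.

Now $\Theta$ is the value at $\zeta_0$ of $W_0+W_1W_2\in\Q(\zeta)$.
At $\zeta=1$, the function $W_0$ has a pole of order $3$, and therefore $W_1W_2$ has a pole of order $4$.
Thus $W_0+W_1W_2$ is not constant, and its value at $\zeta_0$ is transcendental.
\end{proof}

\section{On the diagonal of a product of plane cubics}

\subsection{The cone of values}

In this subsection, we construct a valuation on a polynomial ring in six variables whose barycenter is a lattice point and whose mass is a rational multiple of $\Theta$.

\begin{notation}\label{notation:cubic}
Let $P:=k[x_0,x_1,x_2,y_0,y_1,y_2]$ with its standard bigrading, and let $A$ be its localization at the origin.
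Let $E=\{g=0\}\subseteq\mathbb{P}^2$ be a smooth cubic through $o:=(1:0:0)$ such that $x_1/x_0$ is a local parameter of $E$ at $o$.
Let $D$ be the diagonal of $E\times E\subseteq Y:=\mathbb{P}^2\times\mathbb{P}^2$.
Write $g_x:=g(x_0,x_1,x_2)$ and $g_y:=g(y_0,y_1,y_2)$.
Then
\[
\varphi:=\frac{g_x}{x_0^3},\qquad\psi:=\frac{g_y}{y_0^3},\qquad\delta:=\frac{y_1}{y_0}-\frac{x_1}{x_0},\qquad\sigma:=\frac{x_1}{x_0}
\]
form a regular system of parameters of $\cO:=\cO_{Y,(o,o)}$, and $D$ is defined near $(o,o)$ by $\varphi=\psi=\delta=0$.
Through the inclusions
\[
P\subseteq\cO[x_0,y_0]\subseteq k[[\varphi,\psi,\delta,\sigma]][x_0,y_0],
\]
every element of $\cO[x_0,y_0]$ has a unique expansion in the monomials
\[
T^u:=x_0^a\,y_0^b\,g_x^i\,g_y^j\,\delta^t\sigma^s,\qquad u=(a,b,i,j,t,s)\in\Z^6.
\]
For a form of bidegree $(d,d')$, the exponents that occur satisfy $i,j,t,s\geq0$, $a+3i=d$, and $b+3j=d'$.
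We set $\deg u:=a+b+3i+3j$.

Fix an integer $\ell\geq1$, and put
\[
\rho:=\frac{1}{10\ell(1+\lambda_0/4)},\qquad\tau:=\lambda_0\rho,\qquad\omega:=\frac1\ell-3\rho.
\]
Since $0<\lambda_0<1$, we have
\begin{equation}\label{eq:weights}
\omega\geq9\tau>0\qquad\text{and}\qquad\rho\geq\frac{2}{25\ell}.
\end{equation}
Define
\[
\xi(u):=\rho(a+b)+\frac{i+j}{\ell}+\tau t=\rho\deg u+\omega(i+j)+\tau t.
\]
By the second expression, the exponents occurring in a non-zero element $h$ have a least element $\nu(h)$ for the $\xi$-order.
This defines a valuation $\nu$ centered at the maximal ideal of $A$.
Its value group is $\Z^6$, because every $T^u$ is a rational function.
We set $v:=\xi\circ\nu$ and $\Gamma:=\nu(A\setminus\{0\})=\nu(P\setminus\{0\})$.
Note that $\nu(h)$ is the least of the values of the bihomogeneous components of $h$.
\end{notation}

For $a,b\geq0$, we put $\mu(a,b):=3ab/(a+b)$, with $\mu(0,0):=0$.
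This function is concave, it is at most $3\min\{a,b\}$, and its partial derivatives lie in $[0,3]$.

\begin{proposition}\label{cone}
We use Notation~\ref{notation:cubic}.
The closed convex cone generated by $\Gamma$ is
\[
C:=\{(a,b,i,j,t,s)\in\R_{\geq0}^6\mid t\leq\mu(a,b),\ s\leq3(a+b)\}.
\]
In particular, $\xi>0$ on $C\setminus\{0\}$, and every non-zero homogeneous $h\in P$ satisfies
\begin{equation}\label{eq:degree}
\rho\deg h\leq v(h)\leq\frac{\deg h}{3\ell}.
\end{equation}
\end{proposition}

\begin{proof}
Let $h\neq0$ be a form of bidegree $(d,d')$, and write $\nu(h)=(a,b,i,j,t,s)$.

We first show that $a,b\geq0$ and $t\leq\mu(a,b)$.
Fix a bigraded linear complement of the prime ideal $(g_x,g_y)$ in $P$, and write $h=\sum h_{i'j'}g_x^{i'}g_y^{j'}$ with bihomogeneous $h_{i'j'}$ in this complement.
There is a pair $(i_0,j_0)$ with $i_0\leq i$, $j_0\leq j$, and $h_{i_0j_0}\neq0$.
We take one that is minimal for the componentwise order.
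Then $h_{i_0j_0}$ restricts to a non-zero section of $\mathcal{L}:=\cO_{E\times E}(a_0,b_0)$, where $a_0:=d-3i_0$ and $b_0:=d'-3j_0$.
Let $t_0$ be its order of vanishing along $D$.
Effective divisors on an abelian surface are nef, so
\[
0\leq(\mathcal{L}-t_0D)^2=18a_0b_0-6t_0(a_0+b_0).
\]
Thus $t_0\leq\mu(a_0,b_0)$; this is also clear when $a_0=b_0=0$.

By the minimality of $(i_0,j_0)$, an exponent of the form $(a_0,b_0,i_0,j_0,t_0,s_0)$ occurs in $h$.
Comparing its value under $\xi$ with that of $\nu(h)$, and using $\omega\geq9\tau$, we obtain
\[
0\leq t\leq t_0-9(i-i_0)-9(j-j_0)\leq\mu(a_0,b_0)-3(a_0-a)-3(b_0-b).
\]
Since $\mu(a_0,b_0)\leq3\min\{a_0,b_0\}$, this forces $a,b\geq0$.
The bound on the partial derivatives of $\mu$ now gives $t\leq\mu(a,b)$.

Next, we show that $s\leq3(a+b)$.
Let $\mathcal{I}_x$, $\mathcal{I}_y$, and $\mathcal{I}_D$ be the ideal sheaves on $Y$ of $\{g_x=0\}$, $\{g_y=0\}$, and $D$.
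For $c\geq0$, set
\[
\mathcal{J}_c:=\sum_{\omega(i'+j')+\tau t'\geq c}\mathcal{I}_x^{i'}\mathcal{I}_y^{j'}\mathcal{I}_D^{t'},
\]
and define $\mathcal{J}_{>c}$ by the strict inequality.
At each point of $D$, the ideal $\mathcal{I}_D$ is generated by three members of a regular system of parameters, of which the first two generate $\mathcal{I}_x$ and $\mathcal{I}_y$.
Since $\omega>\tau$, the ideals $\mathcal{J}_c$ form the monomial filtration with weights $(\omega,\omega,\tau)$ in these parameters.
Hence multiplication induces an isomorphism
\[
\bigoplus_{\omega(i'+j')+\tau t'=c}\cO_Y(-3i',-3j')|_D\otimes N_{D/E\times E}^{-t'}\simeq\mathcal{J}_c/\mathcal{J}_{>c}.
\]
In particular, $\cO_Y/\mathcal{J}_c$ is a successive extension of line bundles on $D$.
Take $c=\omega(i+j)+\tau t$.
Then $h$ is a section of $\mathcal{J}_c(d,d')$ near $(o,o)$, and hence everywhere.
The normal bundle $N_{D/E\times E}$ is trivial.
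Thus the $(i,j,t)$-component of the class of $h$ is a non-zero section of $\cO_Y(a,b)|_D$, and it vanishes to order $s$ at $(o,o)$.
This line bundle has degree $3(a+b)$, so $s\leq3(a+b)$.

We have shown that the closed convex cone $C_1$ generated by $\Gamma$ is contained in $C$.
The number of $u\in\Gamma$ with $\deg u\leq N$ is the dimension $\binom{N+6}{6}$ of the space of polynomials of degree at most $N$.
Hence $6!\vol(C_1\cap\{\deg\leq1\})\geq1$.
On the other hand,
\[
6!\vol(C\cap\{\deg\leq1\})=\int_Ce^{-\deg u}du=\frac19\int_0^\infty\!\!\int_0^\infty9ab\,e^{-a-b}\,da\,db=1.
\]
Since $C_1$ is closed and $C$ is the closure of its interior, we conclude that $C_1=C$.

Finally, on $C$ we have $\rho(a+b)+\tau t\leq(\rho+3\tau)(a+b)\leq(a+b)/(3\ell)$ by \eqref{eq:weights}.
This gives the upper bound in \eqref{eq:degree}, and the remaining assertions are clear.
\end{proof}

\begin{lemma}\label{barycenter}
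The mass and the barycenter of $(C,\xi)$ are
\[
V=180000\,\ell^6\,\Theta\qquad\text{and}\qquad\alpha=\ell\cdot(20,20,1,1,10,60).
\]
\end{lemma}

\begin{proof}
We denote the mean of a coordinate by a bar.
The coordinates $i$ and $j$ contribute the factor $\ell^2$ to the mass, and $\bar\imath=\bar\jmath=\ell$.
Put $m:=a+b$.
We have $\bar a=\bar b=\bar m/2$ by symmetry, and $\bar s=3\bar m/2$.
After integrating out $i,j,s$ and substituting $(a,b,t)=(m\beta,m(1-\beta),m\theta)$, the measure becomes
\[
3\ell^2m^3e^{-\rho m(1+\lambda_0\theta)}\,dm\,d\theta\,d\beta\qquad\text{on }\R_{\geq0}\times\Omega.
\]
Therefore,
\[
V=\frac{18\ell^2}{\rho^4}\int_\Omega\frac{d\theta\,d\beta}{(1+\lambda_0\theta)^4}=180000\,\ell^6\,\Theta.
\]
Integration in $m$ also shows that $\rho(\bar m+\lambda_0\bar t)=4$, and that $\bar m-4\bar t$ is a multiple of the integral in \eqref{eq:critical}.
Hence $\bar m=4\bar t$ and $\bar t=10\ell$.
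\end{proof}

\subsection{A polynomial attached to the barycenter}

In this subsection, we find a polynomial $f$ for which the coefficient appearing in Fedder's criterion is a single coefficient of the expansion in the monomials $T^u$.

\begin{notation}\label{notation:f}
We use Notation~\ref{notation:cubic}, and we fix $q_0\geq23\ell$.
Let $\alpha$ be as in Lemma~\ref{barycenter}, and put $\gamma:=(0,0,1,1,1,1)$ and $\Pi:=x_0x_1x_2y_0y_1y_2$.
Define $J$ by
\[
dx_0\wedge dx_1\wedge dx_2\wedge dy_0\wedge dy_1\wedge dy_2=J\,\frac{dx_0}{x_0}\wedge\frac{dy_0}{y_0}\wedge\frac{d\varphi}{\varphi}\wedge\frac{d\psi}{\psi}\wedge\frac{d\delta}{\delta}\wedge\frac{d\sigma}{\sigma}.
\]
Then $J$ is the product of $x_0^3y_0^3\varphi\psi\delta\sigma=T^\gamma$ and a unit of $\cO$.
In particular, $\nu(J)=\gamma$.
For $h\in P$, let $\Phi_q(h)$ be the coefficient of $T^{q\alpha}$ in $hJ$.
The form $\Phi_1$ vanishes on every monomial of $P$ whose bidegree is not $(23\ell-3,23\ell-3)$.
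We set
\[
f:=\sum_M\Phi_1(M)\,\frac{\Pi^{q_0-1}}{M}\in P,
\]
where $M$ runs over the monomials of that bidegree.
\end{notation}

\begin{lemma}\label{coefficient}
We use Notation~\ref{notation:f}, and let $0\neq h\in P$.
Then the following hold:
\begin{enumerate}
\item The coefficient of $\Pi^{q_0q-1}$ in $f^qh$ is $\Phi_q(h)$.
\item If $v(h)>\xi(q\alpha-\gamma)$, then $\Phi_q(h)=0$.
If $\nu(h)=q\alpha-\gamma$, then $\Phi_q(h)\neq0$.
\item We have $f\neq0$, $f^2\in(x_0,\ldots,y_2)^{[q_0]}$, and $v(f)>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $q=p^e$.
Let $\Tr\colon P\to P$ be the map for which the coefficient of a monomial $M$ in $\Tr(h)$ is the $q$-th root of the coefficient of $M^q\Pi^{q-1}$ in $h$.
We have $\Tr(f^qh)=f\Tr(h)$, and (1) holds for $q=1$ by the definition of $f$.
Hence the coefficient in (1) equals $\Phi_1(\Tr(h))^q$.

Recall that, for any $p$-basis $t_1,\ldots,t_6$ of the fraction field of $P$, the $e$-th iterate of the Cartier operator is given by
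\[
\Bigl(\sum_{0\leq m_1,\ldots,m_6<q}c_m^q\,t_1^{m_1}\cdots t_6^{m_6}\Bigr)\bigwedge_i\frac{dt_i}{t_i}\longmapsto c_0\bigwedge_i\frac{dt_i}{t_i},
\]
and that this map is independent of the $p$-basis (see \cite[Section~1.3]{BK05}).
We apply this to the variables of $P$, and to $(x_0,y_0,\varphi,\psi,\delta,\sigma)$, which is a $p$-basis of the ring $\cO[x_0,y_0]$.
We find that $(\Tr(h)J)^q$ is the sum of the terms of $hJ$ whose exponents lie in $q\Z^6$.
Therefore $\Phi_1(\Tr(h))^q=\Phi_q(h)$, proving (1).

Assertion (2) follows from $\nu(hJ)=\nu(h)+\gamma$.
By (K), we have $q\alpha-\gamma\in\Gamma$ for large $q$, so (1) and (2) imply $f\neq0$.
The polynomial $f$ is homogeneous of degree $6q_0-46\ell\geq4q_0$.
Hence $\deg f^2>6(q_0-1)$, which gives the second claim in (3).
Finally, $v(f)\geq4q_0\rho\geq184/25$ by \eqref{eq:weights} and \eqref{eq:degree}.
\end{proof}

\begin{theorem}\label{pair}
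We use Notation~\ref{notation:f}, and set $\Delta:=\frac1{q_0}\Div(f)$.
Then $(A,\Delta)$ is strongly $F$-regular, and
\[
\Fvol(A,\Delta)=180000\,(6\ell/q_0)^6\,\Theta.
\]
\end{theorem}

\begin{proof}
We check (a) and (b) of Theorem~\ref{criterion}.
After multiplying by a unit, we may assume $h\in P$.
By Remark~\ref{remark:Fedder}(1) and Lemma~\ref{coefficient}(1), we have $h\in I_{q_0q}$ if and only if $\Phi_q(hh')=0$ for all $h'\in P$.
Thus (a) and (b) follow from Lemma~\ref{coefficient}(2), and Lemma~\ref{barycenter} gives the formula.
\end{proof}

\section{Hypersurfaces with transcendental Frobenius volume}

In this section, we remove the boundary in Theorem~\ref{pair}.
We insert $f$ into an equation whose initial form defines a plane cusp.
The initial form determines the cone of values, but it does not contribute to Fedder's criterion at the level $q_0$.

\begin{notation}\label{notation:hypersurface}
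We use Notation~\ref{notation:f}.
Let $r\geq1$, $n:=r+7$, and $\kappa\in\{1,2\}$.
Let $(S,\n)$ be the localization of $\wt P:=P[w_1,w_2,z_1,\ldots,z_r]$ at the origin, and put
\[
B:=w_1^{q_0}-w_2^{q_0+1},\qquad Z:=z_1\cdots z_r.
\]
We write $h\in\wt P$ as $\sum_Mh_MM$, where $h_M\in P$ and $M$ runs over the monomials in $w_1,w_2,z_1,\ldots,z_r$.
We extend $v$ to a valuation on $S$ by
\[
v(w_1):=\frac{q_0+1}{q_0^2},\quad v(w_2):=\frac1{q_0},\quad v(z_i):=\frac1\kappa,\quad v(h):=\min_M\{v(h_M)+v(M)\}.
\]
Both terms of $B$ have value $1+1/q_0<2$.
We identify $k[w_1,w_2]/(B)$ with $k[\pi^{q_0},\pi^{q_0+1}]$, where $\pi$ is a variable, by $w_1\mapsto\pi^{q_0+1}$ and $w_2\mapsto\pi^{q_0}$.
\end{notation}

\begin{proposition}\label{hypersurface}
We use Notation~\ref{notation:hypersurface}.
Let $G\in\wt P$ satisfy $v(G-B)>v(B)$ and
\begin{equation}\label{eq:G}
G^{q_0-1}\equiv c\,fZ^{q_0-\kappa}+(\kappa-1)Z^{q_0-1}\pmod{\n^{[q_0]}}
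\end{equation}
for some $c\in k^\times$.
If $\kappa=2$, assume in addition that $r>4q_0/\ell-12$.
Then $R:=S/(G)$ is strongly $F$-regular of dimension $n$, and
\[
\Fvol(R)=180000\,n^nq_0^{2-n}\kappa^r\ell^6\,\Theta.
\]
\end{proposition}

\begin{proof}
We first construct a valuation on $R$.
The values of $v$ on $S\setminus\{0\}$ form a closed discrete subset of $\R_{\geq0}$.
By \eqref{eq:degree}, the filtration defined by $v$ induces the $\n$-adic topology.
Hence the quotient filtration on $R$ is separated, by Krull's intersection theorem.
The ring $\gr_vS=(\gr_vP)[w_1,w_2,z_1,\ldots,z_r]$ is a domain, and the initial form of $G$ is $B$.
Therefore,
\[
\gr R=(\gr_vS)/(B)=(\gr_vP)[\pi^{q_0},\pi^{q_0+1},z_1,\ldots,z_r].
\]
This ring is a domain, and thus so is $R$.

We identify the initial form of an element of $P$ with the sum of the terms of its expansion on which $\xi$ is minimal.
Then the initial form $\ini(h)\in\gr R$ of $0\neq h\in R$ has an expansion in the monomials $T^u\pi^{m_0}z_1^{m_1}\cdots z_r^{m_r}$.
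Let $\wt\nu(h)\in\Z^n$ be the lexicographically least exponent in this expansion.
Then $\wt\nu$ is a valuation for the $\wt\xi$-order, where
\[
\wt\xi(u,m_0,m_1,\ldots,m_r):=\xi(u)+\frac{m_0}{q_0^2}+\frac{m_1+\cdots+m_r}{\kappa}.
\]
By the description of $\gr R$, its semigroup of values is $\Gamma\times\langle q_0,q_0+1\rangle\times\Z_{\geq0}^r$.
Thus we are in the setting of Notation~\ref{notation:valuation}, with the cone $C\times\R_{\geq0}^{r+1}$.
The mass is $q_0^2\kappa^rV$, and the barycenter is $\wt\alpha:=(\alpha,q_0^2,\kappa,\ldots,\kappa)$.
By Lemma~\ref{barycenter}, it remains to verify (a) and (b) of Theorem~\ref{criterion} for
\[
\wt\gamma:=(\gamma,\ q_0+1-q_0^2,\ 1,\ldots,1).
\]

Put $Q:=q_0q$.
For $h\in\wt P$, let $\Lambda(h)$ be the coefficient of $(\Pi w_1w_2Z)^{Q-1}$ in $G^{Q-1}h$.
By Remark~\ref{remark:Fedder}(2), the image of $h$ lies in $I_Q$ if and only if $\Lambda$ vanishes on $h\wt P$.
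Set
\[
H:=G^{q-1}h,\qquad M_1:=(w_1w_2)^{Q-1}Z^{\kappa q-1},\qquad M_2:=(w_1w_2)^{Q-1}Z^{q-1}.
\]
Since $G^{Q-1}h=(G^{q_0-1})^qH$, it follows from \eqref{eq:G} and Lemma~\ref{coefficient}(1) that
\begin{equation}\label{eq:Lambda}
\Lambda(h)=c^q\,\Phi_q(H_{M_1})+(\kappa-1)\cdot(\text{the coefficient of $\Pi^{Q-1}$ in $H_{M_2}$}).
\end{equation}
If we give $w_1$ and $w_2$ the degrees $q_0+1$ and $q_0$, then the degree of $(w_1w_2)^{Q-1}$ exceeds that of $B^{q-1}$ by
\[
d_q:=(2q_0+1)(Q-1)-q_0(q_0+1)(q-1)=qq_0^2+q_0^2-q_0-1.
\]
We have $q\wt\alpha-\wt\gamma=(q\alpha-\gamma,d_q,\kappa q-1,\ldots,\kappa q-1)$, and hence
\begin{equation}\label{eq:level}
\wt\xi(q\wt\alpha-\wt\gamma)+(q-1)v(B)=\xi(q\alpha-\gamma)+v(M_1).
\end{equation}

Assume that $v(h)\geq\wt\xi(q\wt\alpha-\wt\gamma)$.
We show that the second term of \eqref{eq:Lambda} vanishes once $q$ exceeds a bound independent of $h$.
We may assume $\kappa=2$.
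By \eqref{eq:level} and $\xi(\alpha)=6$, we have
\[
v(H_{M_2})\geq\xi(q\alpha-\gamma)+v(M_1)-v(M_2)=\Bigl(6+\frac r2\Bigr)q-\xi(\gamma).
\]
If $H_{M_2}$ has a non-zero component of degree $6(Q-1)$, then $v(H_{M_2})<2q_0q/\ell$ by \eqref{eq:degree}.
This is impossible for large $q$, because $6+r/2>2q_0/\ell$.
Thus
\begin{equation}\label{eq:Lambda2}
\Lambda(h)=c^q\,\Phi_q(H_{M_1}).
\end{equation}

Now take a non-zero element $\bar h\in R$.
After multiplying it by a unit, we may choose a lift $h\in\wt P$ with $v(h)=\wt\xi(\wt\nu(\bar h))$.
Suppose that $v(h)>\wt\xi(q\wt\alpha-\wt\gamma)$.
Then $v(H_{M_1})>\xi(q\alpha-\gamma)$ by \eqref{eq:level}, so $\Lambda(h)=0$ by \eqref{eq:Lambda2} and Lemma~\ref{coefficient}(2).
The same applies to every multiple of $h$.
This proves (a).

Suppose next that $\wt\nu(\bar h)=q\wt\alpha-\wt\gamma$.
By \eqref{eq:level} and $v(G-B)>v(B)$, we have
\[
v\bigl(H_{M_1}-(B^{q-1}h)_{M_1}\bigr)>\xi(q\alpha-\gamma).
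\]
The $P$-linear map $h'\mapsto(B^{q-1}h')_{M_1}$ kills the multiples of $B$, since $B^q\in(w_1^Q,w_2^Q)$.
Thus it factors through $P[\pi^{q_0},\pi^{q_0+1},z_1,\ldots,z_r]$.
For degree reasons, it kills all monomials in $\pi,z_1,\ldots,z_r$ other than $\pi^{d_q}Z^{\kappa q-1}$.
That monomial is the image of $w_1^{q_0-1}w_2^{Q-1}Z^{\kappa q-1}$, which is sent to $1$.
Hence the map extracts the coefficient of $\pi^{d_q}Z^{\kappa q-1}$.
By the assumption on $\wt\nu(\bar h)$, the coefficient of this monomial in $\ini(\bar h)$ is non-zero, with least exponent $q\alpha-\gamma$.
It is therefore the initial form of $H_{M_1}$, and $\nu(H_{M_1})=q\alpha-\gamma$.
By \eqref{eq:Lambda2} and Lemma~\ref{coefficient}(2), we obtain $\Lambda(h)\neq0$.
This proves (b).
\end{proof}

\begin{theorem}\label{main}
The number $\Theta$ is transcendental, and the following hold:
\begin{enumerate}
\item Suppose that $n\geq 88$, or that $n\geq 10$ and $p\geq 23$.
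Then there is an $n$-dimensional strongly $F$-regular isolated hypersurface singularity $x\in X$ over $k$ such that $\Fvol(x,X)\in\Q_{>0}\cdot\Theta$.
\item There is an effective $\Q$-divisor $\Delta$ on $\mathbb{A}^6_k$ such that $(\mathbb{A}^6_k,\Delta)$ is strongly $F$-regular at the origin and $\Fvol(0,\mathbb{A}^6_k,\Delta)\in\Q_{>0}\cdot\Theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{transcendence} and Theorem~\ref{pair}, only (1) remains.
Put $r:=n-7$.
We first find a polynomial $G$ satisfying the hypotheses of Proposition~\ref{hypersurface}.

Assume $n\geq88$.
Take $q_0\geq2048$, $\ell:=\lfloor q_0/23\rfloor$, and $\kappa:=2$.
Then $\ell\geq89$, so that
\[
\frac{4q_0}{\ell}-12\leq80+\frac{88}{\ell}<81\leq r.
\]
Set
\[
G:=B+Z-f.
\]
By Lemma~\ref{coefficient}(3), we have $v(G-B)>2>v(B)$.
Since $B$ and $f^2$ belong to $\n^{[q_0]}$, we also have
\[
G^{q_0-1}\equiv(Z-f)^{q_0-1}=\sum_{i=0}^{q_0-1}f^iZ^{q_0-1-i}\equiv Z^{q_0-1}+fZ^{q_0-2}\pmod{\n^{[q_0]}},
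\]
which is \eqref{eq:G}.

Next, assume $n\geq10$ and $p\geq23$.
Take $q_0:=p$, $\ell:=1$, and $\kappa:=1$.
Let $g_1\in k[z_1,z_2,z_3]$ be a cubic form defining a supersingular elliptic curve.
Its $F$-pure threshold is $1-1/p$ by \cite{BS15}.
Thus the ideal $(z_1^p,z_2^p,z_3^p)$ contains $g_1^{p-1}$ but not $g_1^{p-2}$.
Hence there is a cubic form $g_2$ such that $g_2g_1^{p-2}$ is congruent to the socle generator $(z_1z_2z_3)^{p-1}$ modulo this ideal.
Set
\[
G:=B+g_1-g_2(z_4\cdots z_r)^{p-1}f.
\]
Then $v(G-B)>2>v(B)$, and as above
\[
G^{p-1}\equiv g_1^{p-1}+g_1^{p-2}g_2(z_4\cdots z_r)^{p-1}f\equiv fZ^{p-1}\pmod{\n^{[p]}}.
\]

Finally, we make the singularity isolated.
Let $\mathcal{V}$ be the span of the monomials of degrees $N$ and $N+1$ in $\wt P$.
If $N$ is large, then every $G'\in\mathcal{V}$ satisfies $G'\in\n^{[q_0]}$ and $v(G')>2$.
Thus Proposition~\ref{hypersurface} applies to $G+G'$.
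For each closed point $y\neq0$ of $\mathbb{A}^{n+1}$, the map $\mathcal{V}\to\cO_{\mathbb{A}^{n+1},y}/\m_y^2$ is surjective, since $\mathcal{V}$ contains the products of the $N$-th power of any variable with all polynomials of degree at most one.
Hence the condition $G+G'\in\m_y^2$ has codimension $n+2$ in $\mathcal{V}$.
As $y$ varies in dimension $n+1$, the hypersurface $X:=\{G+G'=0\}$ is smooth outside the origin for general $G'\in\mathcal{V}$.
Proposition~\ref{hypersurface} now gives (1).
\end{proof}

\begin{example}\label{example}
Let $p\geq23$ with $p\equiv2\pmod 3$.
Let $f\in\mathbb{F}_p[x_0,\ldots,y_2]$ be the form of degree $6p-46$ obtained in Notation~\ref{notation:f} from $g=x_0^2x_2-x_1^3-x_2^3$, $\ell=1$, and $q_0=p$.
Consider
\[
X:=\{w_1^p-w_2^{p+1}+z_1^3+z_2^3+z_3^3+z_1z_2z_3f=0\}\subseteq\mathbb{A}^{11}_k.
\]
The $(p-1)$-st power of $z_1^3+z_2^3+z_3^3$ lies in $(z_1^p,z_2^p,z_3^p)$, because $3\nmid p-1$.
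Its $(p-2)$-nd power contains $(z_1z_2z_3)^{p-2}$ with a non-zero multinomial coefficient.
Thus Proposition~\ref{hypersurface} applies with $r=3$ and $\kappa=1$.
It shows that $X$ is strongly $F$-regular at the origin and that
\[
\Fvol(0,X)=\frac{18\cdot10^{14}}{p^8}\,\Theta.
\]
Since $F$-pure thresholds on $\Q$-Gorenstein strongly $F$-regular varieties are rational \cite{BSTZ10}, no ideal attains the infimum defining $\Fvol(0,X)$.
\end{example}

\end{document}
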